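\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Universal power tail and absence of Bose-Einstein\\
distribution for a condensate in Bunimovich stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We study analytically the distribution of a condensate over
the linear eigenmodes of a Bunimovich stadium under the Gross-Pitaevskii
evolution. We prove that for any repulsive nonlinearity and any initial
state of finite energy the time averaged probability above energy $E$
is at least $cE^{-13/2-\epsilon}$, uniformly up to infinite averaging
times. Thus the Bose-Einstein distribution is never reached, and
exponential localization in mode space is impossible. The same holds in
a large class of curved billiards in two and three dimensions. The
exponent is optimal: for an initial eigenmode and for the nonlinear
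ground state we find the exact asymptotics $E^{-13/2}$, with a
coefficient given by an integral over the curved wall.}

\maketitle

\section{Introduction}

Since the work of Fermi, Pasta and Ulam \cite{fpu} it has been asked
which distribution over linear modes is produced by an isolated
nonlinear field. With infinitely many modes a finite energy cannot be
shared equally, so that the behavior of high modes is central to this
question. Ermann, Vergini and Shepelyansky \cite{evs} simulated the
Gross-Pitaevskii equation (GPE) in a Bunimovich stadium. They concluded
that above a threshold of nonlinearity the mode probabilities thermalize
to the Bose-Einstein (BE) distribution, whose exponential tail removes
the ultraviolet catastrophe.

Later simulations of a random matrix model \cite{frahm} and of a D-shape
billiard \cite{ecs} gave instead the Rayleigh-Jeans distribution with
condensation at the lowest modes (see also \cite{conn}). This law
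requires a finite number of modes, and the asymptotic spreading to high
modes in chaotic billiards is described in \cite{ecs} as an open
problem. For a one-dimensional box an exponential localization in mode
space was proposed as a cure of the catastrophe \cite{liu}. On the
square torus special solutions with unbounded Sobolev norms have been
constructed \cite{chen}, using the explicit Fourier resonances of that
geometry. We know of no theorem determining the tail of the distribution
for the GPE in a chaotic billiard.

Here we obtain two such theorems. Theorem~1 gives the exact tail for the
initial states used in \cite{evs}. Theorem~2 shows that no solution has
a tail with a larger exponent, however long one averages. They require
no mode cutoff, weak nonlinearity, random phases or ergodicity.

\section{Model description}

In the units of \cite{evs} the GPE in a billiard $\Omega$ reads
\begin{equation}
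\label{gpe}
i\partial_t\psi=L\psi+\beta F(\psi),\quad F(\psi)=|\psi|^2\psi ,
\end{equation}
where $\beta>0$ and $L=-\Delta$ with Dirichlet conditions. The stadium
is $0<y<1$, $0<x<1+\sqrt{1-y^2}$, with area $A=1+\pi/4$. We write
$\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int\bar fg$, and
\[
H(\psi)=\|\nabla\psi\|^2+\frac{\beta}{2}\int|\psi|^4 .
\]
By a solution of energy at most $\cE$ we mean a distributional solution
$\psi\in C(\mathbb R;L^2)$ with $\psi(t)\in H^1_0$, $\|\psi(t)\|=1$ and
$H(\psi(t))\le\cE$ for all $t$. It exists for each normalized initial
state with $H\le\cE$, and in two dimensions it is unique \cite{caz}.

Let $L\phi_m=E_m\phi_m$ be the orthonormal modes and $P_E$ the projector
on those with $E_m\le E$. For a time interval $I$ we put
\[
\rho_m=\frac1{|I|}\int_I|\langle\phi_m,\psi\rangle|^2dt,\quad
W_I(E)=\sum_{E_m>E}\rho_m .
\]

Besides the stadium we allow any bounded domain in dimension $d=2,3$
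which is smooth, or convex and piecewise smooth. The domain of $L^j$ is
denoted $\cD_j$, and $\cD_1=H^2\cap H^1_0$ \cite{gris}. Let $\nu$ be the
outward normal, $n$ the distance to the wall and $\kappa$ the sum of
principal curvatures. The {\it curved wall} $\Gamma$ consists of the
smooth boundary points with $\kappa\ne0$. We call $\Omega$
{\it admissible} if, for some origin and some real symmetric matrix
$B\ge0$, $B\ne0$,
\begin{equation}
\label{adm}
(B\vec r)\cdot\nu\le0\quad\mbox{a.e. on }\partial\Omega\setminus\Gamma .
\end{equation}
The stadium is admissible with $B={\rm diag}(1,0)$. So are the D-shape
billiard ($B=1$, origin on the cut), all billiards with analytic
boundary, and the finite circular cylinder ($B={\rm diag}(1,1,0)$).

Two identities are used throughout. By the Leibniz rule,
\begin{align}
\Delta^2(fgu)=\sum_{\rm cyc}\big[&gu\,\Delta^2f+4\nabla(gu)\cdot\nabla\Delta f
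\nonumber\\
&+2u\,\Delta f\Delta g+4u\,\nabla^2f:\nabla^2g\nonumber\\
&+4\Delta f\,\nabla g\cdot\nabla u\nonumber\\
&+8\nabla^2f(\nabla g,\nabla u)\big].\label{leib}
\end{align}
If the three functions and their Laplacians vanish on the wall, only the
last term survives there. The gradients are normal to the wall, and
$0=\Delta f=\partial_n^2f-\kappa\partial_nf$. Hence, on smooth parts of
the wall, $v=\Delta v=0$ implies
\begin{equation}
\label{wall}
\Delta^2F(v)=24\,\kappa\,|\partial_nv|^2\partial_nv .
\end{equation}
Thus the nonlinearity violates a boundary condition which is satisfied
by every linear mode.

The second identity is the virial relation of Rellich \cite{rellich}, in
the form used for Schr\"odinger equations in \cite{mach}. Let
$iu_t+\Delta u=f$ with $u\in C^1(\mathbb R;\cD_1)$, let $X$ be a smooth
real vector field and $J={\rm Im}\int\bar u\,X\cdot\nabla u$.
Integration by parts gives
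\begin{align}
\oint X\cdot\nu\,|\partial_nu|^2={}&-\dot J
+2\,{\rm Re}\int\partial_jX_l\,\partial_j\bar u\,\partial_lu\nonumber\\
&+{\rm Re}\int u\,\nabla\bar u\cdot\nabla{\rm div}X\nonumber\\
&+{\rm Re}\int\bar f\,(2X\cdot\nabla u+u\,{\rm div}X).\label{vir}
\end{align}
For $X=B\vec r$ and $f=\beta F(u)$ the right side is
\begin{equation}
\label{vir2}
-\dot J+2\langle\nabla u,B\nabla u\rangle
+\frac\beta2\,{\rm tr}B\int|u|^4 .
\end{equation}

We note that compatibility conditions at a boundary are a classical
subject (see e.g. \cite{temam}), and that upper bounds on the high mode
content of products of eigenfunctions are given in \cite{lss}. Our
concern is with lower bounds and exact asymptotics along the nonlinear
evolution. Wall terms are also known in the momentum tail of a gas in a
one-dimensional box \cite{aupetit}. These are present already without
interaction, in contrast to the tail over eigenmodes found here.

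\section{Time evolution}

We begin with the states simulated in \cite{evs}. By analogy with the
contact of Tan \cite{tan} we define the {\it wall contact}
\[
K(\psi)=\oint\kappa^2|\partial_n\psi|^6ds ,
\]
and denote by $\overline K_I$ the average of $K(\psi(t))$ over $I$.

{\bf Theorem 1.} {\it Let $\Omega$ be the stadium or a smooth planar
billiard, and let $I$ be any bounded interval. If $\psi(0)$ is a linear
mode or a finite combination of modes, then
\begin{equation}
\label{law}
\lim_{E\to\infty}E^{13/2}W_I(E)=
\frac{1152\beta^2}{13\pi}\big[\overline K_I+K(\psi(0))\big].
\end{equation}
For a stationary solution $\psi=e^{-i\omega t}Q$ the limit equals
$1152\beta^2K(Q)/(13\pi)$.}

The first term in (\ref{law}) comes from a boundary layer which follows
the condensate. The second is carried by free waves, emitted because the
initial state lacks this layer.

In the stadium both limits are positive. On the arc we have
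$0\le x\nu_x\le2$ and $\int x\nu_xds=A$. Also
$\|\partial_xQ\|^2\ge\pi^2/4$ and $\int|Q|^4\ge1/A$. Then (\ref{vir}),
(\ref{vir2}) and the H\"older inequality give
\[
K(Q)\ge(\pi^2+\beta/A)^3/(16A^2).
\]
The same calculation at $\beta=0$ gives $K(\phi_m)\ge\pi^6/(16A^2)$ for
all $m$. The proof of Theorem~1 has five steps.

{\it Step 1: products.} We first show that
\begin{equation}
\label{emb}
\cD_2\subset W^{2,q}\cap W^{3,p}\quad(q<\infty,\ p<2).
\end{equation}
For a smooth billiard this follows from $\cD_2\subset H^4$. In the
stadium, odd reflections in the axes extend $f\in\cD_2$ to the full
stadium, which is $C^{1,1}$, with $\Delta f\in H^2$. By Theorem~9.15 of
\cite{gt}, $f\in W^{2,q}$ for all finite $q$, so that $f\in C^{1,\alpha}$
for all $\alpha<1$. Moreover $f\in H^4$ away from the junctions of arcs
and segments.

Near a junction $\vec r_0$ let $\ell$ be the linear Taylor polynomial of
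$f$, and consider $r^{-2}(f-\ell)(\vec r_0+rz)$ for $1/2<|z|<4$. This
function is $O(r^{\alpha-1})$ and its Laplacian is bounded in $H^1$. The
rescaled walls and the boundary values are uniformly smooth, since
$\nabla\ell$ is normal to the wall at $\vec r_0$. The local $H^3$
elliptic estimate therefore bounds $\nabla^3f$ on
$r<|\vec r-\vec r_0|<2r$ by $Cr^{\alpha-1}$ in $L^2$, and so by
$Cr^{\alpha+2/p-2}$ in $L^p$. For $\alpha$ close to 1 this is summable
over dyadic $r$, which proves (\ref{emb}).

For $f,g,u\in\cD_2$ each term of $\Delta(fgu)$ contains an
undifferentiated factor and lies in $H^1_0$. By (\ref{emb}) each term of
(\ref{leib}) is in $L^2$. Hence the triple product is bounded on
$\cD_2$, and $F$ is a smooth map of $\cD_2$ over the reals. It is also
smooth on the algebra $\cD_1$. Differentiating (\ref{leib}) once more
and using (\ref{emb}), we see that $\psi\mapsto L^2F(\psi)$ is
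continuous from $\cD_3$ to $W^{1,3/2}$. Its trace is given by
(\ref{wall}), since $\psi\in H^6$ near smooth parts of the wall.

{\it Step 2: regularity in time.} In both cases $\psi(0)\in\cD_3$. For
$Q$ this follows by iterating $LQ=\omega Q-\beta F(Q)$. For a
semilinear equation with a $C^1$ nonlinearity, data in the domain of the
generator give a classical solution (sect.~6.1 of \cite{pazy}). Applied
in $\cD_2$, this gives $\psi\in C(\cD_3)\cap C^1(\cD_2)$ as long as the
$\cD_2$ norm stays finite. Differentiating (\ref{gpe}) we then get
$\psi\in C^2(\cD_1)\cap C^3(L^2)$.

This holds for all times. Indeed,
$\|F(\psi)\|_{H^2}\le C\|\psi\|_\infty^2\|\psi\|_{H^2}$, and at bounded
energy $\|\psi\|_\infty^2\le C\ln(2+\|\psi\|_{H^2})$ \cite{bg}. So
$\psi$ is bounded in $\cD_1$ on bounded intervals. The function $\psi_t$
solves the linearized equation, whose coefficients are bounded in the
algebra $\cD_1$. By the Gronwall inequality $\psi_t$, and hence
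$L\psi=i\psi_t-\beta F$, is bounded in $\cD_1$.

Put $Y=\partial_t^3\psi$ and $g=L^2F(\psi)$, so that
$g\in C(W^{1,3/2})\cap C^1(L^2)$. Using (\ref{gpe}) three times we
obtain
\begin{equation}
\label{split}
L^3\psi=-iY-\beta g+r_1 ,
\end{equation}
where $r_1=\beta(F_{tt}-iLF_t)\in C(H^1_0)$. Also, in the mild sense,
\begin{equation}
\label{Y}
iY_t=LY+G,\quad G=VY+U\bar Y+r_2 ,
\end{equation}
with $V=2\beta|\psi|^2$, $U=\beta\psi^2$ and $r_2\in C(H^1_0)$.

{\it Step 3: boundary values and high modes.} For $k\ge1$ let
$M_k=kL(L+k^2)^{-1}$ and
\begin{align}
q_k(f)&=\langle f,M_kf\rangle\nonumber\\
&=\min_{u\in H^1_0}\big(k\|f-u\|^2+k^{-1}\|\nabla u\|^2\big).\label{qk}
\end{align}
The minimum is attained at $u=k^2(L+k^2)^{-1}f$. For $f\in H^1_0$ we have
$q_k(f)\le\|\nabla f\|^2/k$. For $f\in W^{1,3/2}$ we claim
\begin{equation}
\label{trace}
q_k(f)\le C\|f\|^2_{W^{1,3/2}},\quad
\lim_{k\to\infty}q_k(f)=\oint|f|^2 .
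\end{equation}
This is a resolvent version of the leading heat content asymptotics (see
e.g. \cite{vdb}).

For the bound, extend $f$ to
$W^{1,3/2}(\mathbb R^2)\subset H^{2/3}(\mathbb R^2)$ and let $f_k$ be its
mollification at scale $1/k$. Then $\|f-f_k\|=O(k^{-2/3})$ and
$\|\nabla f_k\|=O(k^{1/3})$. The trace theorem gives
$\int_{n<1/k}|f_k|^2=O(1/k)$. It remains to insert $u=\min(1,kn)f_k$ in
(\ref{qk}).

For the limit we may now assume, by density, that $f$ is smooth and
vanishes near corners and junctions. Let $f_b=f|_{n=0}\,e^{-kn}$, cut
off outside a fixed collar, and let $u$ be the minimizer. Then
$e=u-f+f_b\in H^1_0$ satisfies
$(k^2-\Delta)e=\Delta f+(k^2-\Delta)f_b$, which is $O(k^{1/2})$ in $L^2$.
Thus $\|e\|=O(k^{-3/2})$ and
$q_k(f)=k\langle f,f_b-e\rangle\to\oint|f|^2$.

{\it Step 4: the free waves keep their tail.} By (\ref{split}),
$Y(0)\in W^{1,3/2}$, and by (\ref{Y}),
\begin{equation}
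\label{dq}
\frac{d}{dt}q_k(Y)=2\,{\rm Im}\langle M_kY,VY+U\bar Y+r_2\rangle .
\end{equation}
By (\ref{qk}), conjugation and multiplication by a Lipschitz function are
bounded for the norm $q_k^{1/2}$, uniformly in $k$. The Gronwall
inequality gives $q_k(Y)\le C$ on bounded time intervals. Hence
$u=k^2(L+k^2)^{-1}Y$ satisfies
\[
\|u\|\le C,\quad\|\nabla u\|\le Ck^{1/2},\quad M_kY=Lu/k .
\]

We estimate the three terms of (\ref{dq}). The term with $r_2$ is
$O(k^{-1/2})$ by the Cauchy-Schwarz inequality for $q_k$. Since
$Y=u+Lu/k^2$ and $V$ is real,
\[
{\rm Im}\langle M_kY,VY\rangle
=\frac1k\,{\rm Im}\int u\,\nabla\bar u\cdot\nabla V=O(k^{-1/2}).
\]
For the term with $U$ consider $\Theta=k^{-1}\int\bar UYu=O(1/k)$. The
functions $U_t,\nabla U,\Delta U$ are bounded, and
$\bar Uu\in C(\cD_1)\cap C^1(L^2)$. Therefore
\begin{align*}
i\dot\Theta&=\frac1k\int Y\big[L(\bar Uu)+\bar ULu\big]+O(1/k)\\
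&=2\int\bar U\,Y\,M_kY+O(k^{-1/2}).
\end{align*}
So the time integral of this term is also $O(k^{-1/2})$. We conclude
that $q_k(Y(t))\to\oint|Y(0)|^2$, uniformly on $I$.

{\it Step 5: the asymptotics.} In $\langle g,M_kY\rangle$ substitute
$Lu=iu_t-k^2(L+k^2)^{-1}G$ and integrate by parts in time. This gives
$\int_I\langle g,M_kY\rangle dt=O(1/k)$. Now (\ref{split}),
(\ref{trace}) and (\ref{wall}) yield
\[
\frac1{|I|}\int_Iq_k(L^3\psi)\,dt\to
\Lambda=\oint|Y(0)|^2+576\beta^2\overline K_I .
\]
For a finite combination of modes $L^3\psi(0)$ has zero trace, so that
$\oint|Y(0)|^2=576\beta^2K(\psi(0))$. For a stationary solution $Y(0)$
is a multiple of $Q$ and has zero trace.

With $Z(E)=\sum_{E_m\le E}E_m^7\rho_m$ the last limit reads
$k\int dZ(E)/(E+k^2)\to\Lambda$. For nondecreasing $Z$ this implies
$Z(E)/\sqrt E\to2\Lambda/\pi$, by the Tauberian theorem for the
Stieltjes transform (Theorem~1.7.4 of \cite{bgt}). Integrating by parts
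in $W_I(E)=\int_{(E,\infty)}s^{-7}dZ(s)$ we find
$E^{13/2}W_I(E)\to2\Lambda/(13\pi)$. This proves Theorem~1.

\section{Absence of Bose-Einstein thermal distribution}

The ansatz of \cite{evs}, with the ground state energy absorbed in
$\mu$, is
\begin{equation}
\label{be}
\rho^{BE}_m=\frac1{e^{(E_m-\mu)/T}-1},\quad\sum_m\rho_m^{BE}=1 .
\end{equation}
Theorem~1 leaves open that (\ref{be}) is reached from other initial
states, or at infinite time, where all control of high derivatives may
be lost. The next result uses only the norm and the energy. For an
admissible billiard let
\[
b=\inf\langle\nabla u,B\nabla u\rangle,\quad
t_*=\sqrt{\cE}\,\max|B\vec r|/b ,
\]
where the infimum is over normalized $u\in H^1_0$. It is positive by the
one-dimensional Poincar\'e inequality.

{\bf Theorem 2.} {\it Let $\Omega$ be admissible, $d=2$ or $3$, and let
$\beta,\cE,\epsilon>0$, $t_0>t_*$. There is $c>0$ such that
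\begin{equation}
\label{low}
W_I(E)\ge c\,E^{-13/2-\epsilon}
\end{equation}
for every solution of energy at most $\cE$, every interval with
$|I|\ge t_0$ and every $E\ge1$.}

In the stadium $t_*\le8\sqrt{\cE}/\pi^2$, so that the window $[20,40]$ of
\cite{evs} is covered up to $\cE=600$. By Theorem~1 the number $13/2$
cannot be decreased.

{\bf Corollary.} {\it The bound (\ref{low}) also holds for every limit
of these distributions, in particular as $|I|\to\infty$. All of them
satisfy $\sum_m|\rho_m-\rho_m^{BE}|\ge c'>0$, with $c'$ independent of
the solution, of $I$, and of $T,\mu$.}

We prove the theorem in four steps. We may take $\epsilon<1/2$. We may
also take $I=[0,t_0]$, since at least half of a longer interval is filled
by disjoint translates of this one. If the theorem fails, there are
solutions $\psi^{(l)}$ and energies $E^{(l)}\ge1$ violating (\ref{low})
with $c=1/l$. Since $W_I$ is nonincreasing, we can multiply $E^{(l)}$ by
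$l^{1/(13/2+\epsilon)}$. Dropping the index and writing $E=\lambda^2$, we
get a sequence with
\begin{equation}
\label{hyp}
W_I(\lambda^2)\le\lambda^{-13-2\epsilon},\quad\lambda\to\infty .
\end{equation}
Constants below are uniform along this sequence.

{\it Step 1: removal of high frequencies in time.} Choose a real even
$\chi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. Put
$\omega_j=6^j\lambda^2$, $S_j=\chi(i\partial_t/\omega_j)$, $v_0=0$ and
$v_j=S_jP_E\psi$ for $1\le j\le7$. These functions are bounded in $H^1_0$
uniformly in time.

The time spectrum of $F(v_{j-1})$ is a compact subset of
$(-\omega_j,\omega_j)$. Therefore (\ref{gpe}) gives
\[
P_E\psi-v_j=\beta\,G_j*P_E\big[F(\psi)-F(v_{j-1})\big],
\]
where the time convolution $G_j$ acts on the mode $m$ with the symbol
$(1-\chi(\omega/\omega_j))/(\omega-E_m)$. Its kernel is bounded by
$C\gamma(t)$, with $\gamma(t)=(1+\lambda^2|t|)^{-10}$. Indeed, uniformly
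for $0\le e\le1/6$, the function $(1-\chi(\sigma))/(\sigma-e)$ has
integrable derivatives and differs by an integrable function from
$1/(\sigma+i)$, whose Fourier transform is bounded.

Since $H^1_0\subset L^6$, we have
$\|F(\psi)-F(v_j)\|_{H^{-1}}\le C\|\psi-v_j\|$. Also
$\|P_Ef\|\le C\lambda\|f\|_{H^{-1}}$. Thus
$d_j(t)=\|\psi-v_j\|$ and $p(t)=\|(1-P_E)\psi\|$ obey
\[
d_j\le p+C\lambda\,\gamma*d_{j-1},\quad d_0=1 .
\]
As $\int\gamma\le C\lambda^{-2}$ and
$\gamma*\gamma\le C\lambda^{-2}\gamma$, iteration gives
$d_7\le p+C\lambda\gamma*p+C\lambda^{-7}$. Put $v=v_7$ and $w=\psi-v$. On
a compact interval $I'$ in the interior of $I$, times outside $I$
contribute only $O(\lambda^{-19})$ to $\lambda\gamma*p$. So (\ref{hyp})
implies
\begin{equation}
\label{w}
\int_{I'}\|w\|^2dt\le C\lambda^{-13-2\epsilon}.
\end{equation}

{\it Step 2: the normal derivative is small.} Define
$R=(i\partial_t+\Delta)v-\beta F(v)$. By (\ref{gpe}),
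\begin{equation}
\label{R}
R=-(i\partial_t+\Delta)w+\beta[F(\psi)-F(v)] .
\end{equation}
On the other hand $v$ is a finite sum of modes, so that (\ref{wall})
gives
\begin{equation}
\label{RG}
\Delta^2R=-24\beta\kappa|\partial_nv|^2\partial_nv
\quad\mbox{on }\Gamma .
\end{equation}

We use coordinates $(s,n)$, $s\in\mathbb R^{d-1}$, near a compact piece
of $\Gamma$, and take $t$ in a compact subset of the interior of $I'$. We
have $\|\partial_t^jL^lv\|\le C\lambda^{2j+2l}$. Local elliptic
regularity and Sobolev embedding give
$|\partial_t^j\partial^\alpha v|\le C\lambda^{2j+|\alpha|+3}$ up to the
wall, and hence
\begin{equation}
\label{der}
|\partial_t^j\partial^\alpha\Delta^2R|
\le C_{j\alpha}\lambda^{2j+|\alpha|+13}.
\end{equation}

Set $h=\lambda^{-1-\epsilon/13}$ and fix an integer $M>169/\epsilon$.
Choose $\theta\in C_c^\infty((0,1)^{d+1})$ with integral 1 and vanishing
moments of orders $1,\dots,M$. Let
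\[
{\cal A}f(t,s)=\int\theta(\tau,\sigma,\xi)\,
f(t+h^2\tau,s+h\sigma,h\xi),
\]
with integration over $\tau,\sigma,\xi$. By the Taylor formula and
(\ref{der}), ${\cal A}\Delta^2R$ differs from the boundary value
(\ref{RG}) by $O(\lambda^{13}(\lambda h)^{M})=o(1)$.

The weight of ${\cal A}$ is supported strictly inside $\Omega$. We can
thus insert (\ref{R}) and move all derivatives to the weight. Writing
${\rm av}$ for the mean over its box, of sides $h^2,h,\dots,h$, we get
\begin{align*}
|{\cal A}\Delta^2R|\le{}&Ch^{-6}\,{\rm av}|w|\\
&+Ch^{-4}\,{\rm av}\big[(|\psi|^2+|v|^2)|w|\big]\\
\le{}&Ch^{-6}\big({\rm av}|w|^2\big)^{1/2}.
\end{align*}
Here we used ${\rm av}(|\psi|^4+|v|^4)\le Ch^{-d}$ and $d\le3$. We square
and integrate over $(t,s)$. The mean over $n$ costs one more factor
$1/h$, so that by (\ref{w})
\begin{align}
\iint\kappa^2|\partial_nv|^6ds\,dt
&\le Ch^{-13}\int_{I'}\|w\|^2dt+o(1)\nonumber\\
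&\le C\lambda^{-\epsilon}+o(1).\label{small}
\end{align}
Hence $\partial_nv\to0$ in $L^6_{\rm loc}((0,t_0)\times\Gamma)$.

{\it Step 3: a limit solution.} The solutions of our sequence are bounded
in $H^1_0$, and their time derivatives are bounded in $H^{-1}$. A
subsequence converges in $L^2$, locally uniformly in time. Its limit
$\Psi$ solves (\ref{gpe}), has norm 1 and has energy at most $\cE$.

The limit has a normal derivative in $L^2$. To see this, choose $X$ with
$X\cdot\nu\ge1$, which is possible on any bounded Lipschitz domain
\cite{gris}. Apply (\ref{vir}) to $u=(P_{E'}-P_{E''})\Psi$, with
$f=\beta(P_{E'}-P_{E''})F(\Psi)$. For $0\le\zeta\in C_c^\infty(0,t_0)$ it
gives
\[
\int\zeta\oint|\partial_nu|^2\le
C_\zeta\int_I(\|\nabla u\|^2+\|f\|^2)\,dt .
\]
Since $F(\Psi)$ is bounded in $L^2$, the right side tends to zero as
$E',E''\to\infty$. Thus $\partial_nP_{E'}\Psi$ converges to some $a$ in
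$L^2_{\rm loc}((0,t_0);L^2(\partial\Omega))$.

We show that $a=0$ on $\Gamma$. Let $\varphi$ be smooth with compact
support in $(0,t_0)\times(\Omega\cup\Gamma)$. For $u,f$ as in
(\ref{vir}) the Green formula reads
\[
\int\!\!\oint\varphi\,\partial_nu=
\iint\big[u(\Delta\varphi-i\varphi_t)-f\varphi\big].
\]
Apply it first to $u=P_{E'}\Psi$, and then to $u=v$ with
$f=\beta S_7P_EF(\psi)$. The right sides have the same limit. Indeed,
$v\to\Psi$ in $L^2(I'\times\Omega)$,
$S_7P_E\varphi\to\varphi$ in $L^1(\mathbb R;L^2)$, and $F(\psi)$ is
bounded in $L^2$ and converges to $F(\Psi)$ in $L^{6/5}$. By
(\ref{small}) this limit is zero.

{\it Step 4: pressure on the curved wall.} Apply (\ref{vir}) to
$P_{E'}\Psi$ with $X=B\vec r$, integrate against $\zeta$ and let
$E'\to\infty$. The boundary term is nonpositive, by (\ref{adm}) and
$a|_\Gamma=0$. Using (\ref{vir2}) and
$|J|\le\sqrt{\cE}\max|B\vec r|=bt_*$ we obtain
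\[
0\ge2b\int\zeta\,dt-bt_*\int|\dot\zeta|\,dt .
\]
Let $\zeta$ approach the indicator of $I$ with $\int|\dot\zeta|=2$. Then
$t_0\le t_*$. This contradiction proves Theorem~2.

For the corollary, the bound $\sum E_m\rho_m\le\cE$ shows that termwise
limits are normalized. Since $1-W_I(E)$ is a finite sum, (\ref{low})
passes to them. Next, $\rho_1^{BE}\le1$ implies
\[
\frac{\rho_1^{BE}}{2e^{y_m}-1}\le\rho_m^{BE}\le e^{-y_m},\quad
y_m=\frac{E_m-E_1}{T}.
\]
The left inequality forces $\rho_1^{BE}\to0$ as $T\to\infty$. So for $T$
above some $T_1$ the ansatz gives weight less than $1/4$ to the modes
with $E_m\le2\cE$, while $\rho$ gives them at least $1/2$. For $T\le T_1$
the right inequality and the Weyl law give a uniform exponential tail.
At one fixed large $E$ this tail is less than half of the right side of
(\ref{low}). The corollary follows.

It is natural to ask what replaces (\ref{be}) for the most populated
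modes. Let $Q$ be the normalized minimizer of $H$, unique up to a phase
(see e.g. \cite{lsy}), and $\cE_0=H(Q)$. Project (\ref{gpe}) on the
first $N$ modes. For $\cE>\cE_0$ let $\sigma_N$ be the uniform
probability on the part $H\le\cE$ of the unit sphere, which is invariant
under the projected flow. The following statement adapts the entropy
argument of \cite{jtz,ejot,chat}, and we claim no novelty for its
mechanism.

{\bf Proposition.} {\it For each $\delta>0$ there is $c>0$ such that, for
large $N$ and outside a set of initial states of measure at most
$e^{-cN}$, one has $H\ge\cE-\delta$ and the infinite time averages
satisfy $\sum_m\big|\rho_m-|\langle\phi_m,Q\rangle|^2\big|\le4\delta$.}

Let $D=\cE-\cE_0$. By compactness there is $0<\eta<\min(D,\delta)/4$ such
that each normalized $u$ with $H(u)<\cE_0+4\eta$ lies within $\delta/2$
of the circle $\{e^{i\alpha}Q\}$ in $L^2$. Write
$\psi=(1-\|z\|^2)^{1/2}u+z$, where $u$ is a unit vector in the first
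$N_0$ modes and $z$ lies in the others. If $\|\nabla z\|^2\le\cE$ then
$\|z\|^2\le\cE/E_{N_0+1}$, and $z$ is small in $L^4$ by interpolation.
We can therefore fix $N_0$, independent of $N$, so that for such $z$ and
for $\|\nabla u\|^2\le2\cE$ we have $\|z\|^2\le1/2$,
$\|\psi-u\|\le\delta/2$ and
\[
\big|H(\psi)-H(u)-\|\nabla z\|^2\big|\le\eta .
\]
We also take $N_0$ so large that $H(u)<\cE_0+\eta$ for some $u$.

Call a state with $H\le\cE$ bad if $H<\cE-\delta$ or if it is further
than $\delta$ from the circle. Bad states have
$\|\nabla z\|^2\le D-3\eta$. All states with $H(u)<\cE_0+\eta$ and
$\|\nabla z\|^2\le D-2\eta$ have $H\le\cE$. On the whole sphere $u$ is
uniform and independent of $z$, whose density is proportional to
$(1-\|z\|^2)^{N_0-1}$. Comparing the volumes of the two ellipsoids gives
\[
\sigma_N({\rm bad})\le C\Big(\frac{D-3\eta}{D-2\eta}\Big)^{N-N_0}.
\]
By invariance, the Birkhoff theorem and the Markov inequality, orbits
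which are bad for more than a fraction $\delta$ of the time have measure
at most $\sigma_N({\rm bad})/\delta$. For the other orbits good and bad
times each contribute at most $2\delta$ to the sum. This proves the
proposition.

Thus, as $N\to\infty$, the equilibrium probabilities tend to
$|\langle\phi_m,Q\rangle|^2$ at any energy. In the stadium their tail is
given exactly by Theorem~1.

\section{Discussion}

We have shown that the GPE in the Bunimovich stadium does not reach the
BE distribution at any $\beta>0$, from any initial state of finite
energy. The time averaged tail is at least a power with the optimal
exponent $13/2$, and for the initial states of \cite{evs} it is given by
(\ref{law}). This also rules out, in all admissible billiards, the
quantum Gibbs distribution and a Rayleigh-Jeans core with an exponential
tail of the type found in one dimension in \cite{liu}.

The mechanism is that a condensate must press on the curved wall, and
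that this pressure feeds high modes through (\ref{wall}). It depends on
curvature and not on ray chaos, so it acts in a disk as well. Some
curvature is necessary. In a rectangle, odd reflection turns an initial
mode into a smooth solution on a torus, and $W_I$ then decays faster than
any power.

Our theorems concern high modes. They do not exclude that (\ref{be}) is
a useful approximate fit to the low modes at finite times, as observed in
\cite{evs}. The constants $c,c'$ come from compactness and are not
explicit, and we have not removed $\epsilon$ from (\ref{low}). The
proposition concerns typical states, and whether a given initial
eigenmode relaxes to $Q$ remains open.

The law (\ref{law}) has no adjustable parameter and can serve as a test
of simulations at high modes. Theorem~2 covers the defocusing D-shape
fiber of \cite{ecs} and, in the limit of hard walls, the cylindrical
traps used for cold atoms \cite{gaunt}.

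\end{document}
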